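\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage{algorithm,algpseudocode}
\algtext*{EndWhile}
\algtext*{EndFor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Sel}{\mathtt{Select}}
\newcommand{\BE}{\mathtt{Block\_Extend}}
\newcommand{\CE}{\mathtt{Connected\_Extend}}
\newcommand{\EX}{\mathtt{Extend}}

\begin{document}
\title{Maximal Planar Subgraphs and Maximal Induced Planar Subgraphs Can Be Found in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A maximal planar subgraph can be found sequentially in linear time, and planarity can be tested in logarithmic parallel time. To the best of our knowledge, no algorithm with polylogarithmic parallel time has been published for finding a maximal planar subgraph, even with randomization. The general method of Karp, Upfal and Wigderson [JCSS 1988] takes polynomial parallel time. We give deterministic algorithms that use polynomially many processors and achieve the following on every $n$-vertex graph.
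\begin{itemize}
\item A maximal planar subgraph in $O(\log^{6}n)$ time.
\item A maximal induced planar subgraph in $O(\log^{10}n)$ time.
\item A maximal induced forest in $O(\log^{3}n)$ time. Chen and He [Algorithmica 1997] left open whether this problem is in NC.
\end{itemize}
The first two bounds also hold for outerplanar subgraphs, and all of the algorithms can start from a prescribed partial solution. The main tool is a procedure that adds a maximal set of edges and vertices to a $2$-connected planar graph using $O(\log n)$ maximal independent set computations.
\end{abstract}

\section{Introduction}

Finding a largest planar subgraph of a given graph is NP-hard, whether one deletes edges or vertices \cite{LY80,Lie01}. The usual substitute is a \emph{maximal} planar subgraph, to which no further edge can be added, or a maximal \emph{induced} planar subgraph, to which no further vertex can be added. Both can be computed greedily. For the edge version, a long line of work led to an $O(m\log n)$-time algorithm on graphs with $n$ vertices and $m$ edges \cite{CHT93}, and later to linear-time algorithms \cite{Hsu05,Dji06}. See \cite{Lie01} for a survey.

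The parallel study of maximality problems began with the NC algorithms for \emph{maximal independent set (MIS)} \cite{KW85,Lub86}. Repeated MIS computations give maximal induced subgraphs of bounded degree \cite{SM95}, and maximal bipartite sets are also in NC \cite{PV93}. A property defined by finitely many forbidden subgraphs leads to MIS in a hypergraph of bounded rank, which is in NC as well \cite{Har19}.

Less is known when the minimal obstructions are arbitrarily large. For any hereditary property on $N$ elements that can be tested in NC, the randomized method of Karp, Upfal and Wigderson \cite{KUW88} takes $\tilde O(\sqrt N)$ time. This covers planarity \cite{RR94}. Simulating the greedy algorithm is unlikely to do much better, since finding the lexicographically first maximal induced planar subgraph or forest is P-complete \cite{Miy89}.

\subsection{Our Objective and Motivation}
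We ask whether maximal planar subgraphs can be found in NC. Chen and He \cite{CH97} studied this question for the simpler property of being a forest. A maximal acyclic set of edges is a spanning forest. For a maximal acyclic set of vertices, they gave NC algorithms on planar graphs and on graphs without long induced paths, and reported that the general problem was not believed to be parallelizable.

For planarity even the edge version is unclear. If an embedding of the current subgraph is fixed, then one can fill its faces with non-crossing edges. The result need not be maximal, because further edges may fit into other embeddings. There may be exponentially many embeddings, and different edges require different ones. Moreover, a set of edges can be jointly infeasible although all of its small subsets are feasible.

\subsection{Our Contributions}
We treat the edge and vertex versions together. In the \emph{extension problem}, we are given a planar graph $H$ and a set of \emph{candidates}. Each candidate is a new vertex with prescribed neighbors in $H$, called its \emph{terminals}. We must add a maximal set of candidates while keeping the graph planar and avoiding a given list of forbidden pairs (see Section~\ref{sec:prelim}).

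\subparagraph{Outline of Procedure $\BE$.}
Suppose that the terminals of each candidate lie in one block of $H$. We measure a candidate by the size of the $3$-connected piece that adding it would create. Candidates whose pieces do not interact can be added together. Candidates whose pieces contain the same $3$-connected piece of $H$ can be added together as soon as every \emph{two} of them can. Each of these facts turns a selection into an MIS computation. After two such computations, every candidate of small measure has been added, has become infeasible, or has grown by a constant factor.

\begin{lemma}\label{lem:block}
If the terminals of each candidate lie in a common block, then $\BE$ solves the extension problem with $O(\log n)$ MIS computations, in $O(\log^3 n)$ time.
\end{lemma}

Lemma~\ref{lem:block} is proved in Section~\ref{sec:block}.

\subparagraph{Our bounds.}
In Section~\ref{sec:general} we remove the connectivity assumption, and in Section~\ref{sec:forest} we consider forests. Table~\ref{tab} lists the results. All algorithms are deterministic and use polynomially many processors. They are not work-efficient.

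\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Maximal object} & \textbf{Time} & \textbf{Randomized time by \cite{KUW88}}\\ \hline
planar or outerplanar subgraph & $O(\log^6 n)$ & $\tilde O(\sqrt m)$\\ \hline
induced planar or outerplanar subgraph & $O(\log^{10} n)$ & $\tilde O(\sqrt n)$\\ \hline
induced forest & $O(\log^3 n)$ & $\tilde O(\sqrt n)$\\ \hline
\end{tabular}
\caption{Parallel time on general graphs with $n$ vertices and $m$ edges.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:edge}
Any planar subgraph of an $n$-vertex graph can be extended to a maximal planar subgraph in $O(\log^6 n)$ time. The same holds for outerplanar subgraphs.
\end{theorem}

\begin{theorem}\label{thm:vertex}
Any induced planar subgraph of an $n$-vertex graph can be extended to a maximal induced planar subgraph in $O(\log^{10} n)$ time. The same holds for induced outerplanar subgraphs.
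\end{theorem}

The additional difficulty in Theorem~\ref{thm:vertex} is that a candidate with many terminals may be delayed at a different terminal in every round. We show that the relation ``was delayed by'' among the selected candidates is a union of few planar graphs, and that this bounds the number of rounds. A much simpler version of the growth argument gives our last result.

\begin{theorem}\label{thm:forest}
Any induced forest of an $n$-vertex graph can be extended to a maximal induced forest in $O(\log^3 n)$ time. In particular, a minimal feedback vertex set can be found in NC.
\end{theorem}

Several ingredients come from earlier work. Merging pieces in order of size is familiar from spanning tree algorithms \cite{GHS83}. We use the SPQR description of planar embeddings \cite{DT96}, which also underlies sequential algorithms for inserting a vertex or several edges \cite{CGMW09,CHl17}. The step from sparsity to few rounds is the bound on First-Fit coloring of sparse graphs \cite{Ira94}.

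\section{Preliminaries}\label{sec:prelim}
Graphs are simple unless stated otherwise. A \emph{block} is a maximal connected subgraph without a cut vertex. A \emph{$2$-cut} of a $2$-connected graph is a pair of vertices whose removal disconnects it. Every component left by a $2$-cut is adjacent to both of its vertices. We repeatedly use that planarity is preserved by taking minors and by gluing two graphs along a vertex or an edge.

\subparagraph*{The extension problem.}
An instance $(H,C,\Gamma)$ consists of a planar graph $H$, a set $C$ of candidates, and a graph $\Gamma$ on $C$. Each $e\in C$ has a set $N(e)\subseteq V(H)$ of terminals. For $S\subseteq C$, the graph $H+S$ is obtained by adding each $e\in S$ as a new vertex adjacent to $N(e)$. We seek an inclusion-maximal $S$ that is independent in $\Gamma$ and makes $H+S$ planar. Here $n=|V(H)|+|C|$.

Every procedure works on its own copy of $H$ and returns the candidates it has selected. To \emph{select} $S$ is to replace $H$ by $H+S$. A candidate $e$ is \emph{alive} if it is unselected, it has no selected neighbor in $\Gamma$, and $H+e$ is planar. A candidate that is not alive never becomes alive. We only select $\Gamma$-independent sets of alive candidates. A procedure is therefore correct if its selections preserve planarity and no candidate is alive at the end.

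For a set $A$ of alive candidates and a symmetric relation $\sim$, the operation $\Sel(A,\sim)$ selects an MIS of the graph on $A$ in which $e\ne e'$ are adjacent if $e\sim e'$ or $ee'\in E(\Gamma)$.

\subparagraph*{Separations and cores.}
A \emph{separation} is a pair $(A,A')$ of vertex sets that cover the graph, with no edge between $A\setminus A'$ and $A'\setminus A$. Its \emph{order} is $|A\cap A'|$. A set $X$ is \emph{inseparable} if $X\subseteq A$ or $X\subseteq A'$ for every separation of order at most $2$. An inseparable set stays inseparable in every supergraph. Two inseparable sets with three common vertices have an inseparable union. A \emph{core} is a maximal inseparable set with at least four vertices. Distinct cores thus share at most two vertices.

Tutte's decomposition \cite{Tut66} splits a $2$-connected graph $B$ along $2$-cuts into cycles, bundles of parallel edges, and $3$-connected graphs. The cores of $B$ are the vertex sets of the $3$-connected pieces. If $R$ is a core, then each component of $B-R$ has exactly two neighbors in $R$. Adding an edge to $B[R]$ for each such nonadjacent pair gives the \emph{torso} $K_R$, a $3$-connected minor of $B$. The \emph{lobe} of an edge $ab$ of $K_R$ consists of its \emph{poles} $a,b$ and all components of $B-R$ with neighborhood $\{a,b\}$.

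\subparagraph*{Planar embeddings.}
We use three standard facts; see \cite{MT01} for (P1) and (P2), and \cite{DT96} for (P3). A \emph{network} is a graph with poles $a,b$ that is a single edge, or that becomes $2$-connected and planar when a further \emph{reference edge} $ab$ is added. An embedding of a network is an embedding in the oriented sphere together with this edge. The two faces at the reference edge are bounded by it and by the \emph{left path} and the \emph{right path} from $a$ to $b$.
\begin{enumerate}[label=(P\arabic*)]
\item A $3$-connected planar graph has one embedding up to reflection. The boundaries of two distinct faces are disjoint, or meet in one vertex, or meet in one edge with its ends.
\item Let $B$ be $2$-connected and planar. Then $B+S$ is planar if and only if, in some embedding of $B$, each $e\in S$ can be assigned a face containing $N(e)$ so that no two candidates in a face \emph{overlap}. Two candidates overlap if they have three common terminals, or if four distinct vertices around the face are alternately terminals of one and of the other.
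\item A network other than an edge is built from smaller networks in one of three ways: in series; in parallel, where each branch is an edge or is connected after deleting the poles; or by substituting networks for the non-reference edges of a $3$-connected planar graph. Its embeddings are obtained by embedding the smaller networks independently and choosing the order of the parallel branches or the embedding of the $3$-connected graph. Likewise, if $R$ is a core of a $2$-connected planar graph $B$, then the embeddings of $B$ are obtained by independently embedding $K_R$ and the networks induced by its lobes. Each face of $B$ either has its boundary in one lobe, or arises from a face of $K_R$ by replacing each edge with the path of its lobe on that side.
\end{enumerate}

\subparagraph*{Rankings.}
A \emph{ranking} of a tree assigns integers to its nodes so that the path between two distinct nodes of equal rank contains a node of higher rank. Every subtree then has a unique node of highest rank. Recursively removing centroids gives a ranking of a tree with at most $n$ nodes by ranks $1,\dots,L$, where $L=\lfloor\log_2 n\rfloor+1$.

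\subparagraph*{The model.}
We use a CRCW PRAM with polynomially many processors. A \emph{step} is a computation taking $O(\log^2 n)$ time. One step suffices for an MIS \cite{Lub86}, a planarity test \cite{RR94}, connected components and a spanning forest \cite{SV82}, or a ranking. It also suffices for blocks and cores. Indeed, we can compute the components after deleting each set of at most two vertices. The core containing an inseparable $4$-set consists of the vertices whose addition keeps that set inseparable. All these computations can be made simultaneously in all graphs $H+e+e'$.

\subparagraph*{Layers in sparse graphs.}
The following is the First-Fit bound of \cite{Ira94}, in the form we need.

\begin{lemma}\label{lem:ff}
Let $F$ be a union of $d$ planar graphs on a set of at most $n$ vertices. Let $U_1,\dots,U_t$ partition this set, with $U_t\neq\emptyset$. If every vertex of $U_j$ has a neighbor in $U_i$ for all $i<j$, then $t=O(d\log n)$.
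\end{lemma}
\begin{proof}
Let $n_i=|U_i\cup\dots\cup U_t|$. This union spans at most $3d\,n_i$ edges. Every vertex in $U_{i+6d}\cup\dots\cup U_t$ has at least $6d$ neighbors in $U_i\cup\dots\cup U_{i+6d-1}$. Hence $n_{i+6d}\le n_i/2$.
\end{proof}

\section{The $\BE$ Procedure}\label{sec:block}
In this section the terminals of each candidate lie in a common block. It is convenient, in this section only, to add a candidate with exactly two terminals as an \emph{edge} between them, if that edge is not already present. This does not change which sets can be added.

A candidate is \emph{trivial} if it has at most one terminal, or exactly two terminals that are adjacent. Trivial candidates never affect planarity. Every other candidate belongs to a unique block $B$, which is $2$-connected. It is \emph{cutting} if $N(e)$ is a $2$-cut of $B$, and \emph{proper} otherwise. Adding nontrivial candidates to $B$ keeps it a $2$-connected block and creates no new $2$-cut. Thus a proper candidate stays proper until it becomes trivial.

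Two cutting candidates $e,e'$ of $B$ \emph{cross} if the terminals of $e'$ lie in different components of $B-N(e)$.

\begin{observation}\label{obs:cut}
Crossing is symmetric. If $e$ and $e'$ cross, then $N(e)$ is not a $2$-cut of $B+e'$. Adding pairwise non-crossing cutting candidates preserves planarity.
\end{observation}
\begin{proof}
Suppose that $N(e)=\{u,v\}$ separates $N(e')=\{x,y\}$. Each component of $B-\{x,y\}$ contains the interior of an $x$--$y$ path, and so contains $u$ or $v$. There are therefore exactly two components, one containing $u$ and one containing $v$. By the same argument, $B-\{u,v\}$ has exactly two components, and the edge $xy$ joins them.

For the last claim, add the candidates one at a time. Each still forms a $2$-cut at its turn. Each side of this cut together with the new edge is a minor of the current graph, and gluing the sides along that edge gives a planar graph.
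\end{proof}

\begin{observation}\label{obs:sigma}
If $e$ is proper, then exactly one core of $B+e$ contains $N(e)$. If $|N(e)|\ge3$, then this core also contains the new vertex $e$.
\end{observation}
\begin{proof}
Suppose that $|N(e)|\ge 3$. The vertex $e$ lies in no $2$-cut of $B+e$. So it lies, with all its edges, in one piece of Tutte's decomposition. It has three neighbors there, so the piece is $3$-connected. Uniqueness holds because two cores share at most two vertices.

Suppose that $N(e)=\{u,v\}$, and consider the piece containing the edge $uv$. It is not a bundle, since $\{u,v\}$ is not a $2$-cut. It is not a cycle, since $B$ has no cut vertex. Hence it is $3$-connected. Two cores containing $u$ and $v$ would lie on opposite sides of a separation of order $2$, making $\{u,v\}$ a $2$-cut.
\end{proof}

We denote this core by $\sigma(e)$. It can only grow as other candidates are selected. Two proper candidates of $B$ \emph{interact} if $\sigma(e)\cup\sigma(e')$ is inseparable in $B+e+e'$. Candidates of different blocks neither cross nor interact.

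\begin{algorithm}[ht]
\caption{Procedure $\BE(H,C,\Gamma)$.}\label{alg:block}
\begin{algorithmic}[1]
\State $\Sel(\text{alive cutting candidates},\ \text{cross})$\label{l:cut}
\For{$s=4\cdot(3/2)^i\le n$, where $i=0,1,\dots$}
\State $\Sel(\text{active candidates},\ \text{interact})$\label{l:a}
\State each active $e$ chooses a core $R(e)\subseteq\sigma(e)$ of its block with $|R(e)|\ge s$\label{l:root}
\State $\Sel(\text{active candidates},\ \text{clash})$\label{l:b}
\EndFor
\State $\Sel(\text{alive trivial candidates},\ \text{the empty relation})$\label{l:last}
\end{algorithmic}
\end{algorithm}

\subparagraph*{Overview of Algorithm~\ref{alg:block}.}
In the iteration with parameter $s$, a candidate is \emph{active} if it is alive and proper and $|\sigma(e)|<3s/2$. This is always evaluated in the current graph. Line~\ref{l:a} ensures that each remaining active candidate can choose a \emph{root} $R(e)$ in line~\ref{l:root}. Two active candidates \emph{clash} if they have different roots and interact, or if they have the same root and $H+e+e'$ is not planar.

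We first show that the selections preserve planarity, starting with candidates that have a common root. A \emph{demand} on a network asks that a given vertex, other than a pole, lie on a given one of the left and right paths.

\begin{lemma}\label{lem:demands}
The following hold for every network.
\begin{enumerate}[label=(\arabic*)]
\item If every one or two demands of a set can be met by some embedding, then one embedding meets all of them.
\item Two vertices that lie on the left path in two embeddings appear on it in the same order in both. The same holds for the right path.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) by induction along (P3). A single edge has no demands.

In a series composition, demands at the junction vertices always hold. The other demands are demands on the independent smaller networks.

In a parallel composition, the left path lies in the first branch and the right path in the last. Pairwise feasibility implies that all left demands are in one branch, that all right demands are in one branch, and that these branches differ if both kinds occur. Put them first and last, and apply induction.

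In the remaining case, let $K$ be the $3$-connected graph. A demanded vertex is a non-pole vertex of $K$ or lies inside the network of a non-reference edge. By (P1), that vertex or edge of $K$ is on at most one of the two faces at the reference edge. So each demand forces one of the two embeddings of $K$, and pairwise feasibility makes these choices agree. In this embedding the demands at vertices of $K$ hold. Each other demand becomes a demand on a smaller network. These are again pairwise feasible, and induction applies.

For (2), suppose that the orders are $a,x,y,b$ and $a,y,x,b$. The second path contains disjoint paths from $a$ to $y$ and from $x$ to $b$. In the first embedding their ends alternate around a face, which is impossible.
\end{proof}

\begin{lemma}\label{lem:helly}
Let $R$ be a core of $B$, and let $S$ be a set of proper candidates of $B$ with $R\subseteq\sigma(e)$ for all $e\in S$. If $B+S'$ is planar for all $S'\subseteq S$ with $|S'|\le2$, then $B+S$ is planar.
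\end{lemma}
\begin{proof}
No lobe of $R$ contains all terminals of a candidate $e\in S$. Indeed, suppose that the lobe with poles $a,b$ does. The poles are adjacent or form a $2$-cut, so the proper candidate $e$ has a terminal other than $a,b$. Then $\{a,b\}$ separates this terminal from $R\setminus\{a,b\}$ in $B+e$, although both lie in $\sigma(e)$.

Fix an embedding of $K_R$. The \emph{site} of a terminal is the terminal itself if it lies in $R$, and otherwise the edge of $K_R$ whose lobe contains it. By (P1) and the previous paragraph, at most one face of $K_R$ contains all sites of $e$. Since $B+e$ is planar, (P3) shows that there is such a face $\varphi(e)$. In every embedding of $B$ that agrees with the fixed embedding of $K_R$, the candidate $e$ can only be drawn in the face arising from $\varphi(e)$.

For each terminal of $e$ outside $R$, demand that it lie on the path of its lobe facing $\varphi(e)$. Any two demands come from at most two candidates $e,e'$. They are met by an embedding of $B+e+e'$, reflected if necessary. By Lemma~\ref{lem:demands}(1), we can embed all lobes so that all demands are met. Then the face arising from $\varphi(e)$ contains $N(e)$ for every $e\in S$.

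Suppose that $\varphi(e)=\varphi(e')$. The cyclic order of $N(e)\cup N(e')$ on this face is determined by the order of the sites and the order within each lobe. By Lemma~\ref{lem:demands}(2), it is the same as in the embedding of $B+e+e'$. Hence $e$ and $e'$ do not overlap, and (P2) completes the proof.
\end{proof}

Next we combine groups of candidates that do not interact. Write $\tau(e)=\sigma(e)\cap V(B)$. This set contains $N(e)$ and has at least three vertices.

\begin{lemma}\label{lem:glue}
Let $S_1,\dots,S_k$ be disjoint nonempty sets of proper candidates of $B$. Suppose that each $B+S_i$ is planar, that each $X_i=\bigcap_{e\in S_i}\tau(e)$ has at least three vertices, and that candidates in different sets do not interact. Then $B+S_1+\dots+S_k$ is planar.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being given. The sets $\sigma(e)$ with $e\in S_1$ share three vertices, so they lie in one core $Y$ of $B_1=B+S_1$. We claim that for each $j\ge2$, all terminals of $S_j$ lie in one lobe of $Y$.

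Let $\mathcal F$ be the family of separations $(A,A')$ of $B$ of order at most $2$ with $X_1\subseteq A$ and $X_j\subseteq A'$. For $(A,A'),(D,D')\in\mathcal F$, the orders of
\[
(A\cup D,\ A'\cap D')\qquad\text{and}\qquad(A\cap D,\ A'\cup D')
\]
sum to $|A\cap A'|+|D\cap D'|\le 4$. Both orders are at least $2$, because $B$ is $2$-connected and every side has at least three vertices. So $\mathcal F$ is closed under both operations.

Let $e\in S_1$ and $f\in S_j$. They do not interact, so some separation of $B+e+f$ of order at most $2$ has $\sigma(e)$ and $\sigma(f)$ on opposite sides. Its restriction $(A_{ef},A'_{ef})$ to $B$ belongs to $\mathcal F$. Put
\[
A=\bigcup_{e\in S_1}\bigcap_{f\in S_j}A_{ef},\qquad A'=\bigcap_{e\in S_1}\bigcup_{f\in S_j}A'_{ef}.
\]
Then $(A,A')\in\mathcal F$, every $\tau(e)$ lies in $A$, and every $\tau(f)$ lies in $A'$. Adding the new vertices of $S_1$ to $A$ gives a separation of $B_1$. Since $X_1\subseteq Y\cap A$ has at least three vertices, $Y\subseteq A$.

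Let $Z=A\cap A'$. The set $A'\setminus Z$ is a nonempty union of components of $B_1-Z$. Each of them avoids $Y$ and is adjacent to both vertices of $Z$. If $Z\subseteq Y$, then $A'$ lies in the lobe with poles $Z$. Otherwise $A'\setminus Y$ is connected, and $A'$ lies in one component of $B_1-Y$ together with its two neighbors. This proves the claim.

Consider a lobe $W$ with poles $a,b$ and at least three vertices. The new vertices of $S_1$ lie in $Y$ and in no $2$-cut, so $W\subseteq V(B)$. Let $G_W$ consist of $B[W]$, the edge $ab$, and the sets $S_j$, $j\ge2$, whose terminals lie in $W$. Some vertex of $X_1$ is outside $W$, so $B$ has an $a$--$b$ path whose interior avoids $W$. Thus $G_W$ is a minor of $B+S_2+\dots+S_k$, and it is planar by induction. The torso $K_Y$ is a minor of $B_1$ and is planar as well. Gluing each $G_W$ to $K_Y$ along the edge between its poles gives a planar supergraph of $B+S_1+\dots+S_k$.
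\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
By Observation~\ref{obs:cut}, line~\ref{l:cut} preserves planarity and leaves no alive cutting candidate. We prove that at the start of the iteration with parameter $s$, every alive proper candidate has $|\sigma(e)|\ge s$. This holds for $s=4$.

Line~\ref{l:a} preserves planarity by Lemma~\ref{lem:glue}, applied to singletons in each block. Let $e$ be active after this line. It was active before, so it interacted with a selected candidate $e'$. The old set $\sigma(e')$ has at least $s$ vertices. It now lies both in $\sigma(e)$ and in a core $R$ of the block of $e$. Since $R$ and $\sigma(e)$ share at least four vertices, $R\subseteq\sigma(e)$. So line~\ref{l:root} can be carried out.

Group the candidates selected in line~\ref{l:b} by their roots. Each group can be added by Lemma~\ref{lem:helly}, and all groups together by Lemma~\ref{lem:glue}. Let $e$ be active before this line, and alive and proper after it. Then $e$ clashed with a selected $e'$. Their roots differ, as otherwise $e$ would not be alive. So they interacted, and now
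\[
|\sigma(e)|\ge|R(e)\cup R(e')|\ge 2s-2\ge 3s/2 .
\]
This proves the invariant. Since $|\sigma(e)|\le n$, only trivial candidates are alive after the loop, and none is alive after line~\ref{l:last}. There are $O(\log n)$ iterations of $O(1)$ steps each.
\end{proof}

\section{Algorithms for General Graphs}\label{sec:general}
We first allow the terminals of a candidate to lie in different blocks, and then in different components. Both reductions use the freedom to forbid additional pairs.

\subsection{Terminals in One Component}
\begin{lemma}\label{lem:conn}
If the terminals of each candidate lie in a common component, then Algorithm~\ref{alg:conn} solves the extension problem in $O(\log^6 n)$ steps. If each candidate has at most two terminals, then it takes $O(\log^4 n)$ steps.
\end{lemma}

The incidence graph between the vertices and the blocks of $H$ is a forest. The \emph{span} of $e$ is the set of blocks in the minimal subtree containing $N(e)$. We call $e$ \emph{external} if its span has at least two blocks. Selecting an external candidate merges it with the blocks of its span into one block. The \emph{size} of $e$ is the number of vertices that this block would have. After a selection, the span of any other candidate consists of the blocks containing its former blocks. So sizes never decrease, and no candidate becomes external.

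In the iteration with parameter $s$, a candidate is \emph{active} if it is alive and external and has size less than $2s$. A block is \emph{big} if it has at least $s$ vertices, and \emph{small} otherwise. Two blocks share at most one vertex, so the span of an active candidate has at most one big block. If there is one, it is the \emph{root} of the candidate. The \emph{shadow} of $e$ is the candidate obtained by replacing each terminal with the nearest vertex of the root. It has at least two terminals.

\begin{algorithm}[ht]
\caption{Procedure $\CE(H,C,\Gamma)$.}\label{alg:conn}
\begin{algorithmic}[1]
\For{$s=2^i\le n$, where $i=1,2,\dots$}
\State $\Sel(\text{active candidates},\ \text{spans intersect})$\label{c:a}
\State for every root $R$, build the tree $T_R$ and a ranking of it\label{c:tree}
\While{some candidate is active}\Comment{an epoch}
\State every active candidate records its targets
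\While{the set $A$ of awake candidates is nonempty}\Comment{a round}
\State let $\Gamma'$ be $\Gamma[A]$ plus all pairs whose spans share a small block
\State select the candidates whose shadows $\BE(H,\text{shadows of }A,\Gamma')$ returns
\EndWhile
\EndWhile
\EndFor
\State select the set returned by $\BE(H,\text{alive candidates},\Gamma)$\label{c:last}
\end{algorithmic}
\end{algorithm}

\subparagraph*{Overview of Algorithm~\ref{alg:conn}.}
Suppose that all alive external candidates have size at least $s$ when an iteration starts. Each candidate selected in line~\ref{c:a} creates a big block. Hence every candidate that remains active has a root. In the rest of the iteration, the roots grow by \emph{absorbing} small blocks. Distinct roots never merge, because candidates selected together with different roots have disjoint spans. We identify a growing root with its initial block $R$.

The nodes of $T_R$ are the blocks of the component of $R$ at line~\ref{c:tree}. For a block $D\ne R$, let $D^\circ$ be its vertex set without the vertex nearest to $R$, and let $R^\circ=V(R)$. These sets are connected and partition the component. The parent of $D$ is the node whose set contains the omitted vertex. Contracting the sets $D^\circ$ thus produces $T_R$. Each terminal lies at one node, and $R$ counts as absorbed from the start.

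Let $e$ be active with root $R$. The \emph{branch} of a terminal of $e$ is the part of the path from $R$ to its node that $R$ has not absorbed. The small blocks in the span of $e$ are exactly the nodes on its branches: if another root had absorbed such a node, then $e$ would not be active. The \emph{target} of a nonempty branch is its node of highest rank. Targets are recorded at the start of each epoch. A candidate is \emph{awake} while it is active and none of its recorded targets has been absorbed.

\begin{observation}\label{obs:round}
Let $S$ be selected in a round. Then $S\ne\emptyset$ and $H+S$ is planar. Every $e\in A$ that is active after the round shared a small block with a member of $S$ that has the same root.
\end{observation}
\begin{proof}
Fix a root $R$, and consider candidates with this root whose spans share no small block. For such a candidate $e$ and a terminal $c$ of its shadow, define a graph $P_{e,c}$. It consists of the edge $ec$, the blocks of the span of $e$ that hang from $R$ at $c$, and the edges from $e$ to its terminals in those blocks. Two of these graphs share no vertex of $H$ outside $R$. Otherwise both would contain the first block on the way from $R$ to that vertex.

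Each $P_{e,c}$ contains an $e$--$c$ path of $H+e$. Therefore:
\begin{quote}
$(*)$ the graph obtained by adding these candidates to $H$ contains a subdivision of the graph obtained by adding their shadows to $R$.
\end{quote}
In particular, the shadow of any one member of $A$ can be added, so $S\ne\emptyset$.

The graph $P_{e,c}$ is a minor of $H+e$, since the edge $ec$ can be obtained from a path through $R$ and another terminal of the shadow. So it is planar. The block of $H+S$ containing $R$ is a subgraph of the following planar graph: add the selected shadows to $R$, and glue on each $P_{e,c}$ along $ec$. This holds for every root, so $H+S$ is planar.

Let $e\in A$ remain active. It has no $\Gamma$-neighbor in $S$. Suppose that it shared no small block with $S$. By the maximality in Lemma~\ref{lem:block}, adding its shadow to the selected shadows destroys planarity. By $(*)$, $H+S+e$ is not planar, a contradiction. So $e$ shared a small block with some $e'\in S$. Their roots agree, since otherwise the span of $e$ would now have two big blocks.
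\end{proof}

\begin{lemma}\label{lem:rounds}
An epoch has $O(\log^2 n)$ rounds. If each candidate has at most two terminals, then it has $O(\log n)$ rounds.
\end{lemma}
\begin{proof}
Let $R$ be the root of a candidate selected in the last round. Let $U_i$ be the set of candidates with root $R$ selected in round $i$, and let $U=\bigcup_i U_i$. Consider the branches at the start of the epoch, and call the top node of a branch its \emph{gate}. Let $F$ join two members of $U$ if they have a common gate. By Observation~\ref{obs:round}, each member of $U_j$ has an $F$-neighbor in $U_i$ for all $i<j$.

Fix a gate $g$. Label each member of $U$ that has a branch through $g$ by the rank of the target of one such branch. We claim that the labels are distinct. The union of two branches through $g$ is a subtree, so two candidates with equal labels have the same target $z$. Each was awake when selected, and its selection absorbed $z$. Hence they were selected in the same round and shared the small block $z$, which $\Gamma'$ forbids.

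The subtrees of $T_R$ rooted at the gates correspond to disjoint connected vertex sets of the planar graph at the end of the epoch. Each set is adjacent to every member of $U$ with that gate. For $r\in\{1,\dots,L\}$, contract each set into the candidate with label $r$ at its gate, if there is one. This gives a planar graph on $U$, and these $L$ graphs cover $F$. Lemma~\ref{lem:ff} yields the first bound.

With two terminals, a candidate has at most two gates, and hence at most $2L$ neighbors in $F$. So there are at most $2L+1$ rounds.
\end{proof}

\begin{lemma}\label{lem:epochs}
An iteration has $O(\log^2 n)$ epochs. If each candidate has at most two terminals, then it has $O(\log n)$ epochs.
\end{lemma}
\begin{proof}
Let $R$ be the root of a candidate selected in the last epoch. Let $U_i$ be the set of candidates with root $R$ selected in epoch $i$, and let $U=\bigcup_i U_i$. For a node $z\ne R$ that $R$ absorbs, let $a(z)\in U$ be the unique candidate whose selection absorbs it. Let $F_r$ join $e\in U$ to $a(z)\ne e$ whenever $z$ has rank $r$ and is a target of $e$ in some epoch. A member of $U_j$ is active but not awake at the end of each epoch $i<j$. So it has a neighbor in $U_i$ in the graph $F_1\cup\dots\cup F_L$. By Lemma~\ref{lem:ff}, it suffices to prove that each $F_r$ is planar.

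Take the planar graph at the end of the iteration, and contract the sets $D^\circ$. Let $z\ne R$ be a node of rank $r$ that $R$ absorbs. Let $K(z)$ consist of the descendants $y$ of $z$, including $z$, such that $z$ has the highest rank on the path from $z$ to $y$. Let $P(z)$ be a path from $z$ down to the node of a terminal of $a(z)$. All nodes of $P(z)$ are absorbed by $a(z)$. For $f\in U$, define
\[
Q(f)=\{f\}\cup\bigcup_{z\text{ of rank }r,\ a(z)=f}\bigl(K(z)\cup P(z)\bigr).
\]
Each $Q(f)$ is connected.

These sets are also disjoint. Suppose that a node $y$ lies in $K(z)\cup P(z)$ and in $K(z')\cup P(z')$, where $z\ne z'$ have rank $r$. Both are ancestors of $y$, say with $z$ above $z'$. There is a node of higher rank between them, so $y\notin K(z)$. Hence $y\in P(z)$. It follows that $z'\in P(z)$ and $a(z')=a(z)$.

Finally, if $z$ is a target of $e$, then $e$ has a terminal in $K(z)$. Contracting the sets $Q(f)$ therefore produces every edge of $F_r$, and $F_r$ is planar.

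Now suppose that $e$ has two terminals. In each epoch that it survives, one of its branches becomes empty or gets a target of lower rank. The rank of a branch's target never increases. So there are at most $2L$ epochs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conn}]
External candidates have size at least $2$. An iteration ends when all alive external candidates have size at least $2s$. Hence the assumption in the overview holds in every iteration.

The candidates selected in line~\ref{c:a} have disjoint spans. So each new block is a block of some planar graph $H+e$. The rounds preserve planarity by Observation~\ref{obs:round}. After the loop no external candidate is alive, and line~\ref{c:last} finishes by Lemma~\ref{lem:block}.

There are $O(\log n)$ iterations. Each has $O(\log^4 n)$ rounds, or $O(\log^2 n)$ rounds with two terminals, by Lemmas~\ref{lem:rounds} and~\ref{lem:epochs}. A round takes $O(\log n)$ steps.
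\end{proof}

\subsection{Arbitrary Terminals}\label{sec:arb}
\begin{lemma}\label{lem:ext}
Algorithm~\ref{alg:ext} solves every instance of the extension problem in $O(\log^8 n)$ steps.
\end{lemma}

\subparagraph*{Overview of Algorithm~\ref{alg:ext}.}
We reuse the terms above with components in place of blocks. The \emph{span} of $e$ is the set of components containing its terminals, and $e$ is \emph{external} if there are at least two. Its \emph{size} is the number of vertices in the component of $e$ in $H+e$. A candidate is \emph{active} if it is alive and external and has size less than $2s$. A component is \emph{big} if it has at least $s$ vertices. The span of an active candidate has at most one big component, its \emph{root}. The \emph{shadow} of the candidate keeps only the terminals in the root. No rankings are needed here.

\begin{algorithm}[ht]
\caption{Procedure $\EX(H,C,\Gamma)$.}\label{alg:ext}
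\begin{algorithmic}[1]
\For{$s=2^i\le n$, where $i=0,1,\dots$}
\State $\Sel(\text{active candidates},\ \text{spans intersect})$\label{e:a}
\While{the set $A$ of active candidates is nonempty}\Comment{a round}
\State let $\Gamma'$ be $\Gamma[A]$ plus all pairs whose spans share a small component
\State select the candidates whose shadows $\CE(H,\text{shadows of }A,\Gamma')$ returns
\EndWhile
\EndFor
\State select the set returned by $\CE(H,\text{alive candidates},\Gamma)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
As before, all alive external candidates have size at least $s$ when an iteration starts. Line~\ref{e:a} creates big components, each of which is a component of some planar graph $H+e$. Every candidate that remains active then has a root.

Let $S$ be selected in a round. It is nonempty, since the shadow of one alive candidate can be added. The roots together with the shadows of $S$ form a planar graph. For each $e\in S$, the subgraph induced by $e$ and its small components is planar, and it meets the rest of $H+S$ only in $e$. Hence $H+S$ is planar.

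Let $e\in A$ remain active. Adding the shadows of $S\cup\{e\}$ to $H$ gives a subgraph of the planar graph $H+S+e$. By maximality, $e$ has a $\Gamma'$-neighbor $e'\in S$. As $e$ is alive, they shared a small component.

The small components in the span of an active candidate are unchanged since line~\ref{e:a}. Each is absorbed by at most one selected candidate. After the last round, contract each absorbed component into that candidate. In the resulting planar graph, every candidate selected in round $j$ has a neighbor selected in round $i$, for all $i<j$. By Lemma~\ref{lem:ff}, an iteration has $O(\log n)$ rounds.

After the loop no external candidate is alive, so the last call finishes the instance. There are $O(\log^2 n)$ calls of $O(\log^6 n)$ steps each.
\end{proof}

\subsection{Maximal Planar and Outerplanar Subgraphs}
Let $G=(V,E)$ be the input graph. In both proofs, $\Gamma$ has no edges. We use that a graph is outerplanar if and only if adding a vertex adjacent to all its vertices leaves it planar.

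\begin{proof}[Proof of Theorem~\ref{thm:edge}]
View the given planar subgraph as a spanning subgraph. Contract its components in $G$, and add to it a spanning forest of the contracted graph. The added edges are bridges. So the result $H$ is planar, and its components have the same vertex sets as those of $G$.

Make each remaining edge $uv$ a candidate with terminals $\{u,v\}$. Adding candidates amounts to adding the corresponding edges and subdividing them. Lemma~\ref{lem:conn} therefore gives a maximal planar subgraph in $O(\log^4 n)$ steps.

In the outerplanar case, let $H$ instead be the given subgraph plus a vertex adjacent to all of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $H$ be the edgeless graph with vertex set $E$. Make each $v\in V$ a candidate whose terminals are the edges incident to $v$. For $S\subseteq V$, the graph $H+S$ is a subdivision of $G[S]$ together with some pendant and isolated vertices. It is planar if and only if $G[S]$ is planar. Select the given vertices first, and apply Lemma~\ref{lem:ext} to the others.

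In the outerplanar case, add one more vertex to $H$ and make it a terminal of every candidate.
\end{proof}

\section{Algorithm for Maximal Induced Forests}\label{sec:forest}
We use the encoding from the proof of Theorem~\ref{thm:vertex} for the planar case. The graph $H+S$ is a forest if and only if $G[S]$ is a forest. We first select the vertices of the given forest. An unselected candidate is now \emph{alive} if its terminals lie in distinct components, and \emph{active} if it also has size less than $2s$. Spans, sizes, big components and roots are as in Section~\ref{sec:arb}.

\begin{algorithm}[ht]
\caption{Computing a maximal induced forest.}\label{alg:forest}
\begin{algorithmic}[1]
\For{$s=2^i\le |V|+|E|$, where $i=0,1,\dots$}
\State $\Sel(\text{active candidates},\ \text{spans intersect})$\label{f:a}
\State $\Sel(\text{active candidates},\ \text{spans share a small component})$\label{f:b}
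\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
We show that $H$ stays a forest and that every alive candidate has size at least $s$ when an iteration starts.

The candidates selected in line~\ref{f:a} have disjoint spans, and each turns its span into one big tree. Every candidate that remains active therefore has exactly one big component in its span. Each candidate selected in line~\ref{f:b} forms a tree with its small components, which no other selected candidate uses. This tree is attached to the root by one edge. So $H$ remains a forest.

Let $e$ be active before line~\ref{f:b} and not selected. It shared a small component with a selected candidate $e'$. If their roots agree, then two terminals of $e$ now lie in one component, and $e$ is not alive. Otherwise the size of $e$ is now at least $2s$. This proves the invariant.

No candidate is alive at the end, so the induced forest is maximal. The algorithm takes $O(\log n)$ steps.
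\end{proof}

\end{document}
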